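# The Hessian of $\int|R|^p$ at space forms and their products: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

## 1. Results

Consider $\mathcal R_p(g)=\int_M|R|^p\,dv$ on metrics of fixed volume on a closed connected manifold of dimension $n\ge3$. A critical metric with Hessian $H$ is *strictly stable* if, for some $\epsilon>0$,
$$H(h,h)\ge\epsilon\|h\|^2\qquad\text{whenever }\delta h=0\text{ and }\textstyle\int\operatorname{tr}h=0 .$$
"TT" means trace-free and divergence-free. As in Maity [M, §5], a *product* is $M_1\times M_2$, where the factors are closed space forms of the same dimension $m\ge3$ and the same curvature $c\ne0$. We rescale so that $c=\pm1$.

Theorem 1.1 of [M] asserts strict stability for:

- (i) spherical space forms, $p\ge2$;
- (ii) hyperbolic manifolds, $p\ge n/2$;
- (iii) spherical products, $2\le p\le n$;
- (iv) hyperbolic products, $n/2\le p\le n$.

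It also asserts *diagonality*: TT tensors are $H$-orthogonal to the variations $\delta^*X+fg$.

**Part (iii) is false as stated, and so is diagonality on products.** The printed statement therefore cannot be proved in full. I prove every true case of it and determine exactly which cases fail.

**A counterexample to (iii).** On $S^3\times S^3$ take $g_t=g_1+w^2g_2$ with $w=1+t\phi$, where $\phi$ is a linear function on the first factor with mean square $1$. The warped product formulas give
$$|R|^2dv=12\left(w^3+w|\nabla^2w|^2+w^{-1}(1-|dw|^2)^2\right)dv_0 .$$
Both $|d\phi|^2$ and $|\nabla^2\phi|^2$ have mean $3$. Hence $\mathcal R_2/V_0=24+12t^2+O(t^3)$ and $V/V_0=1+3t^2$. Rescaling to volume $V_0$ multiplies $\mathcal R_2$ by $(V/V_0)^{-1/3}$, which gives
$$\mathcal R_2/V_0=24-12t^2+O(t^3).$$
So $S^3\times S^3$ is unstable for $p=2$.

**Theorem.**

**(A)** *Spherical space forms are strictly stable for $p\ge2$, and hyperbolic manifolds for $p\ge n/2$. On both, diagonality holds for all $p>0$.*

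**(B)** *Hyperbolic products are strictly stable for all $p\ge n/2$.*

**(C)** *Let $p\ge2$ and put*
$$\Phi_p(\xi)=p-2m+3+\frac{(\xi+1)^2}{m-1}-\frac{(m+2-p)^2\,\xi}{(m+p-2)\xi+2m(m-2)} .$$
*A spherical product is strictly stable if and only if $\Phi_p(x-m)>0$ for each $x\in\{m,2m+2\}$ that is a Laplace eigenvalue of a factor. If a factor is the round sphere, this means exactly $p>n-3-\frac1{m-1}$. Otherwise it holds at least for all $p\ge m-1$.*

**(D)** *Diagonality fails on every product, for every $p>0$.*

### Earlier work and what is new

Muto [Mu] treated the round sphere for $p=2$. Gursky and Viaclovsky [GV] studied quadratic functionals at Einstein metrics by linearizing the gradient and factoring it on TT and conformal tensors. I borrow that scheme. Bhattacharya and Maity [BM] studied stability and instability of quadratic functionals at products. The only treatment I know of the whole statement (i)–(iv) is [M]. These attributions are from memory, as I could not search the literature.

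The argument in [M] differentiates the $L^p$ gradient term by term, using six identities for space forms and five further lemmas for products. Three observations replace all of these.

1. Taylor's formula reduces every $p$ to $p=2$ plus one square.
2. The gradient for $p=2$ can be written in terms of two tensors that vanish at $g$. No connection or differential operator then needs to be varied.
3. The variations of both tensors are linearized Ricci tensors.

The range $p>n$ in (B) and the corrections (C) and (D) go beyond [M]. No result of [M] is used.

## 2. Notation and classical facts

In an orthonormal frame, $R_{ijij}$ is sectional curvature, $r$ and $s$ are the Ricci and scalar curvatures, and
$$(\mathring Rh)_{ij}=\sum R_{ikjl}h_{kl},\qquad \check R_{ij}=\sum R_{iklu}R_{jklu}.$$
We put $\Delta=\nabla^*\nabla$ on all tensors and $\delta=-\operatorname{div}$. The symbols $\langle\,,\rangle$ and $\|\cdot\|$ refer to $L^2$. The sign $\gtrsim$ hides a positive constant depending only on $(M,g)$ and $p$. A prime denotes the variation in the direction $h$.

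**First variations** [B, 4.70 and 1.174]. Berger's formula is
$$\operatorname{grad}\mathcal R_2=4(\Delta r+r\circ r-\mathring Rr)+2\nabla^2s-2\check R+\tfrac12|R|^2g.\tag{1}$$
At a metric with $r=\lambda g$,
$$\begin{aligned}2(r-\lambda g)'&=\Delta h-2\mathring Rh-2\delta^*\delta h-\nabla^2\operatorname{tr}h,\\ s'&=(\Delta-\lambda)\operatorname{tr}h+\delta\delta h.\end{aligned}\tag{2}$$

**Decompositions** (Berger–Ebin, York; see [B, 4.57]). Call the tensors $\delta^*X$ *trivial*. Every $h$ is the orthogonal sum of a trivial tensor and a divergence-free one. Let $[h]$ be the norm of the latter, which is the distance from $h$ to the trivial tensors. One can also write $h=\delta^*X+fg+z$ with $z$ TT. This splitting is given by a Green operator, so it preserves smooth dependence on parameters.

**Bochner formulas.** On a closed $m$-dimensional space form, put $\lambda=(m-1)c$. Then $d\delta+\delta d=\Delta+\lambda$ on 1-forms. For coclosed $\omega$ and TT $z$,
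$$\begin{aligned}\langle(\delta d-2\lambda)\omega,\omega\rangle&=2\|\delta^*\omega\|^2,\\ \langle(\Delta+mc)z,z\rangle&=\tfrac12\textstyle\int\sum(\nabla_iz_{jk}-\nabla_jz_{ik})^2 .\end{aligned}\tag{3}$$

**Spherical harmonics.** If $c=1$, the eigenvalues of $\Delta$ on functions are among the numbers $j(j+m-1)=0,\ m,\ 2m+2,\ 3m+6,\dots$. The value $m$ occurs exactly for the round sphere, and its eigenfunctions satisfy $\phi g=-\delta^*d\phi$.

## 3. The Hessian

Let $(M,g)$ have one factor ($n=m$) or two ($n=2m$). Regard
$$E=r-\lambda g,\qquad F=\check R-2(m-1)g$$
as functions of the metric. Both vanish at the given metric. Put $P=\Delta+\lambda-\mathring R$, and define $\sigma=\sigma(h)$ by
$$4c\sigma=\operatorname{tr}F'=(|R|^2)'.$$

**Lemma 1.** *The metric $g$ is critical, and $H=p|R|^{p-2}q$, where*
$$\begin{aligned}q(h,\tilde h)&=\langle Jh,\tilde h\rangle+\frac{2(p-2)}{n(m-1)}\langle\sigma(h),\sigma(\tilde h)\rangle,\\ Jh&=2PE'+\nabla^2s'-F'+c\sigma g.\end{aligned}\tag{4}$$
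*The form $q$ is symmetric, and trivial tensors lie in its kernel.*

*Proof.* Since $\mathring Rg=r$, formula (1) says that, for a suitable constant $C$ and every metric,
$$\operatorname{grad}\left(\tfrac12\mathcal R_2-C\operatorname{Vol}\right)=2(\Delta E+r\circ E-\mathring RE)+\nabla^2\operatorname{tr}E-F+\tfrac14(\operatorname{tr}F)g .$$
This vanishes at $g$, and to linearize it there we need only differentiate $E$ and $F$. The result is $Jh$. So $J$ is a Hessian at a critical point, and is symmetric.

Let $u=|R|^2$, whose value at $g$ is $u_0=2n(m-1)$. Expanding $u^{p/2}$ about $u_0$ along a path of constant volume gives
$$\mathcal R_p(g_t)=\text{const}+\tfrac p2u_0^{p/2-1}\Big(\mathcal R_2(g_t)+\frac{p-2}{4u_0}\,t^2\|4c\sigma\|^2\Big)+O(t^3).$$
This proves criticality and (4). Finally, $E$ and $F$ vanish at all pullbacks of $g$, so $E'=F'=0$ on trivial tensors. ∎

Write $q(h)=q(h,h)$. Strict stability now means that $q(h)\gtrsim[h]^2$ whenever $\int\operatorname{tr}h=0$. Taking the trace in (4) gives
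$$\operatorname{tr}Jh=\Delta s'+(n-4)c\sigma.\tag{5}$$

A tensor $h$ has diagonal blocks $h_a$ and, if there are two factors, a mixed block. Let $\operatorname{tr}_a$, $\Delta_a$ and $E_a'$ be the operators of $M_a$, applied on each slice parallel to $M_a$. Put $\sigma_a=\operatorname{tr}_aE_a'(h_a)$.

**Lemma 2.** *The $a$-th diagonal block of $F'$ is $4cE'_a(h_a)$, so $\sigma=\sum\sigma_a$. With two factors, $F'$ and $2cE'$ have the same mixed block, and*
$$2\operatorname{tr}_aE'=2\sigma_a+\rho,\qquad\text{where }\rho=s'-\sigma .$$

*Proof.* Since $E$ and $F$ vanish at $g$, we may differentiate their components in any $g_t$-orthonormal frame. Take one that is adapted to the factors at $t=0$. Write $\dot R_{ijkl}$ for the derivatives of the curvature components, and $l\sim i$ when two indices belong to the same factor. Constant curvature of the factors gives
$$E'_{ij}=\sum_l\dot R_{iljl},\qquad F'_{ij}=2c\sum_{l\sim i}\dot R_{iljl}+2c\sum_{l\sim j}\dot R_{iljl}.$$
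This proves the one-factor case and the claim about the mixed block.

For the $a$-th diagonal block, keep the frame vectors of that factor tangent to the slice. The slice has second fundamental form $O(t)$. By the Gauss equation, its intrinsic and ambient curvatures differ by $O(t^2)$. So this block of $F'$ is $4cE_a'(h_a)$.

Lastly, $\operatorname{tr}_aE'-\sigma_a$ is the sum of $\dot R_{ilil}$ over $i$ in one factor and $l$ in the other. It is therefore independent of $a$, and its two values add up to $\rho$. ∎

## 4. Normal form and proof of (A)

If $X$ is tangent to one factor, the diagonal block of $\delta^*X$ on the other factor vanishes. We may therefore apply York's splitting to each $h_a$, slice by slice. Modulo trivial tensors,
$$h=\sum z_a+v+k,\qquad v=\sum f_ag_a,\qquad \int\sum f_a=0,$$
where $z_a$ is TT on each $M_a$-slice and $k$ is mixed. If $c=1$, we also remove the component of $f_a$ in $\ker(\Delta_a-m)$, since its contribution is trivial on each slice. By (2),
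$$\sigma_a=(m-1)D_af_a,\qquad D_a=\Delta_a-mc.\tag{6}$$

**The TT part.** For $z=z_a$ we have $\mathring Rz=-cz$, $s'=\sigma=0$ and $2E'=(\Delta+2c)z$. Lemma 2 gives
$$Jz=(\Delta+mc)(\Delta+2c)z-2c(\Delta_a+2c)z .$$
This tensor is trace-free and lies in the $a$-th block. Hence $z$ is $q$-orthogonal to all the other summands of $h$.

If $c=1$, then $\Delta_a\le\Delta$ gives $q(z)\ge\langle(\Delta+m-2)(\Delta+2)z,z\rangle$. If $c=-1$, then
$$q(z)=\|(\Delta-m)z\|^2+(m-2)\langle(\Delta-m)z,z\rangle+2\langle(\Delta_a-2)z,z\rangle,$$
and $\langle\Delta z,z\rangle\ge\langle\Delta_az,z\rangle\ge m\|z\|^2$ by (3). In both cases
$$q(z)\ge2(m-2)\|z\|^2 .$$
Only $v+k$ remains to be studied.

**Proof of (A).** With one factor, $k=0$ and $v=fg$, and we have just proved diagonality. Since $s'=\sigma=(n-1)Df$, formulas (4) and (5) give
$$q(fg)=(n-1)\langle Df,Gf\rangle,\qquad G=\Delta+(n-4)c+\tfrac{2(p-2)}nD .$$

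If $c=1$ and $p\ge2$, then $f$ involves only eigenvalues at least $2n+2$, on which $D,G\ge1$.

If $c=-1$ and $p\ge n/2$, then $D\ge n$, and $G=\frac{n+2p-4}{n}\Delta+(2p-n)$ has a positive lower bound on functions of mean zero.

In both cases $q(fg)\gtrsim\|f\|^2$. ∎

## 5. Products

Identify mixed tensors with sections of $T^*M_1\otimes T^*M_2$. Let $A_a$ and $B_a$ be the operators $d\delta$ and $\delta d$ of $M_a$, acting in the $a$-th slot. They are nonnegative and commute. Put $B=B_1+B_2$.

**Lemma 3.** *We have*
$$q(v+k)=\langle Nk,k\rangle+\tfrac1m\|\rho\|^2+(m-1)S,\tag{7}$$
*where*
$$\begin{aligned}
\rho&=m(\Delta_2f_1+\Delta_1f_2)+\delta\delta k,\\
N&=(B-2\lambda)(A_1+A_2+B-mc)+\tfrac{2(m-1)}mA_1A_2,\\
S&=\|D_1f_1-D_2f_2\|^2+\tfrac{p-2}m\|D_1f_1+D_2f_2\|^2\\
&\quad+2\langle D_1f_1,(\Delta_2+(m-2)c)f_1\rangle+2\langle D_2f_2,(\Delta_1+(m-2)c)f_2\rangle .
\end{aligned}$$

*Proof.* The formula for $\rho=s'-\sigma$ follows from (2) and (6). By (4) and Lemma 2, every $h$ satisfies
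$$\begin{aligned}\operatorname{tr}_1Jh&=\Delta(2\sigma_1+\rho)-\Delta_1(\sigma+\rho)-4c\sigma_1+mc\sigma\\
&=D_1(\sigma_1-\sigma_2)+2(\Delta_2+(m-2)c)\sigma_1+\Delta_2\rho ,\end{aligned}$$
and likewise with the factors exchanged. Pair these identities with $f_1$ and $f_2$, first for $h=v$ and then for $h=k$. With $\psi=\Delta_2f_1+\Delta_1f_2$, this gives
$$q(v)=(m-1)S+m\|\psi\|^2,\qquad q(k,v)=\langle\delta\delta k,\psi\rangle .$$

On mixed tensors, $\mathring R=0$ and $\Delta=A_1+A_2+B-2\lambda$. The mixed block of $2\delta^*\delta k$ is $(A_1+A_2)k$. By (2), that of $2E'(k)$ is therefore $(B-2\lambda)k$. Now (4) and Lemma 2 give
$$q(k)=\langle(P-c)(B-2\lambda)k,k\rangle+\|\delta\delta k\|^2=\langle Nk,k\rangle+\tfrac1m\|\delta\delta k\|^2,$$
where we used $\|\delta\delta k\|^2=2\langle A_1A_2k,k\rangle$. Adding $q(v)+2q(k,v)+q(k)$ proves (7). ∎

### Proof of (B)

Let $c=-1$ and $p\ge m$. Then $N\ge2m(m-1)$, which controls $k$.

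In $S$, decrease $p$ to $m$ and apply the parallelogram law. Since $D_a=\Delta_a+m\ge m$,
$$\begin{aligned}S&\ge\tfrac2m\|D_1f_1-D_2f_2\|^2+2\sum_a\big\langle D_af_a,(\Delta_{3-a}+\tfrac{m-2}m\Delta_a)f_a\big\rangle\\
&\ge\tfrac2m\|D_1f_1-D_2f_2\|^2+2(m-2)\left(\|df_1\|^2+\|df_2\|^2\right).\end{aligned}$$
The first term controls the mean of $f_1-f_2$, and $f_1+f_2$ has mean zero. The Poincaré inequality gives $S\gtrsim\|v\|^2$. ∎

### Proof of (C)

Let $c=1$ and $p\ge2$, and write $\omega\odot\eta=\omega\otimes\eta+\eta\otimes\omega$. On each factor choose an orthonormal eigenbasis of functions. Complete their nonzero differentials to an orthogonal eigenbasis of 1-forms by adding coclosed forms.

This splits $v+k$ into the modes below. They are orthogonal in $L^2$ and, by (7), for $q$. It suffices to estimate $q$ uniformly on each mode, ignoring trivial ones.

**Modes $k=\omega_1\odot\omega_2$ with a coclosed factor.** Here $A_1A_2k=0$. By (3), the eigenvalue $b$ of $B$ satisfies $b\ge2\lambda\ge m+1$. Hence $q(k)\ge(b-2\lambda)\|k\|^2$.

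If $b=2\lambda$, one form is a Killing form $\omega$ and the other is exact, say $d\phi$. Then $k=2\delta^*(\phi\omega)$ is trivial. The remaining values of $b-2\lambda$ have a positive lower bound, by discreteness of the spectra.

**Modes $\alpha\phi g_1+\beta\phi g_2+\gamma\,d\phi_1\odot d\phi_2$.** Here $\phi=\phi_1\phi_2$, with $\Delta_1\phi=x\phi$ and $\Delta_2\phi=y\phi$. Our normal form has $\alpha=0$ if $x=m$, and $\beta=0$ if $y=m$. Also $\delta\delta k=2xy\gamma\phi$ and $\|k\|^2=2xy\gamma^2$.

*Case $x=y=0$.* The volume constraint gives $\beta=-\alpha$, so $S=8m\alpha^2$.

*Case $x,y>0$.* All terms of $S$ are nonnegative, and the last two give $S\ge\alpha^2+\beta^2$. Moreover
$$N=\tfrac{2(m-1)}m(x-m)(y-m)\ge0,$$
which controls $k$ unless $x$ or $y$ equals $m$. If, say, $x=m$, then $\rho=(m^2\beta+2my\gamma)\phi$. Thus $\|\rho\|^2+\beta^2\gtrsim y^2\gamma^2\gtrsim\|k\|^2$.

*Case $x>0=y$, or the reverse.* Now $k=0$. With $\xi=x-m$, formula (7) reads
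$$\begin{aligned}\frac q{m-1}={}&\frac\xi m\big((m+p-2)\xi+2m(m-2)\big)\alpha^2+2(m+2-p)\xi\,\alpha\beta\\&+m\Big(p-2m+3+\frac{(\xi+1)^2}{m-1}\Big)\beta^2 .\end{aligned}$$
Its minimum over $\alpha$ is $m\Phi_p(\xi)\beta^2$. So $q$ is positive definite on this mode exactly when $\Phi_p(\xi)>0$. Positivity is uniform for large $\xi$, because the diagonal coefficients grow quadratically and the cross coefficient at most linearly. A mode with $\beta\neq0$ is nontrivial, since $\sigma_2\ne0$.

Thus strict stability is equivalent to $\Phi_p(x-m)>0$ for all positive eigenvalues $x$ of the factors.

It remains to simplify this condition. Since $q$ is nondecreasing in $p$, so is $\Phi_p$. The last fraction in $\Phi_p$ is at most $(m+2-p)^2/(m+p-2)$. Therefore:

- For $x\ge3m+6$, we have $\Phi_p\ge\Phi_2\ge5-3m+\frac{(2m+7)^2}{m-1}>0$.
- For $x=2m+2$ and $p\ge m-1$, we have $\Phi_p\ge\Phi_{m-1}\ge-1-m+\frac{(m+3)^2}{m-1}>0$.
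- For $x=m$, the condition is $p>2m-3-\frac1{m-1}$, which implies $p>m-1$.

These give all the assertions of (C). ∎

The condition at $2m+2$ cannot be dropped. For $m=10$ one has $\Phi_2(12)=-32/63$, so $\mathbb{RP}^{10}\times\mathbb{RP}^{10}$ is also unstable for $p=2$.

### Proof of (D)

Let $\phi$ be an eigenfunction on $M_1$ with eigenvalue $x>0$, and put $\xi=x-mc$. Since $\delta\nabla^2\phi=(x-\lambda)d\phi$, the tensor
$$h=\nabla^2\phi+(x-\lambda)\phi g_1-\tfrac{m-1}m\,\xi\,\phi g_2$$
is TT, so $s'(h)=0$. Its first term is trivial, so (6) gives $\sigma(h)=(m-1)x\xi\phi$. Also $\sigma(\phi g)=(m-1)(x-nc)\phi$. By (4) and (5),
$$q(h,\phi g)=(m-1)\,x\xi\,\Big((n-4)c+\tfrac{2(p-2)}n(x-nc)\Big)\|\phi\|^2 .$$
Since $n\ge6$, this is nonzero for all large $x$. ∎

## References

[B] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[BM] A. Bhattacharya and S. Maity, *Stability of quadratic curvature functionals at product Einstein manifolds*, arXiv.

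[GV] M. Gursky and J. Viaclovsky, *Rigidity and stability of Einstein metrics for quadratic curvature functionals*, J. Reine Angew. Math. 700 (2015).

[M] S. Maity, *On the stability of the $L^p$-norm of the Riemannian curvature tensor*, arXiv, 2012. All comments refer to the supplied version.

[Mu] Y. Muto, *Curvature and critical Riemannian metric*, J. Math. Soc. Japan 26 (1974).
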